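# Complex interpolation of weighted Besov and Triebel–Lizorkin spaces: the exact condition on the weights and all endpoint cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sickel, Skrzypczak and Vybíral computed the complex interpolation spaces of Besov and Triebel–Lizorkin spaces with two local Muckenhoupt weights. They assumed that one space is separable, and they excluded $F^s_{\infty,q}$. We show that, for locally doubling measures, their formula holds if and only if the two measures are comparable in the $A_\infty$ sense. Neither measure has to be a Muckenhoupt weight. Under this condition we compute the interpolation space for all $0<p_i,q_i\le\infty$, including every non-separable couple. The results also hold with non-commuting matrix weights of local $A_\infty$ type.

## 1. Introduction

Throughout, $0<\theta<1$, $s_i\in\mathbb R$ and $0<p_i,q_i\le\infty$ for $i=0,1$, and

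$$s=(1-\theta)s_0+\theta s_1,\qquad \frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad \frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}.$$

Put $\eta=\theta p/p_1$ if $p<\infty$, and $\eta=\theta$ otherwise. Then $(1-\theta)/p_0=(1-\eta)/p$ and $\theta/p_1=\eta/p$. The letter $A$ stands for $B$ or $F$.

### 1.1. Known results

The main theorem of [SSV] (Theorem 24 there) states that, for $w_0,w_1\in A_\infty^{\rm loc}$,

$$[A^{s_0}_{p_0,q_0}(w_0),A^{s_1}_{p_1,q_1}(w_1)]_\theta=A^s_{p,q}(w_0^{1-\eta}w_1^\eta). \tag{1.1}$$

It requires $\max(p_i,q_i)<\infty$ for some $i$, and $p_0,p_1<\infty$ if $A=F$. The authors leave three matters open: the correct class of weights (they note that no necessary condition is known), the spaces $F^s_{\infty,q}$, and couples of two non-separable spaces.

The best related results known to me are these.

* Bownik [Bo] treats $F$-spaces with a single doubling measure.
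* Drihem [Dr] treats homogeneous spaces with Muckenhoupt-type weight sequences, including an endpoint $\dot F_{\infty,q_1}$.
* Bai, Guo and Xu [BGX] treat homogeneous spaces with non-commuting matrix $A_p$ weights and $p<\infty$. For matrix-weighted $L^p$ spaces see [CCE].
* For Banach lattices, the interpolation space is the closure of the intersection in the Calderón product [Sh]. Yuan [Yu] extended this to quasi-Banach lattices for the *inner* complex method. For the *outer* method, used in [SSV] and here, Egert and Kosmala [EK] treat the case of one separable lattice.
* Yuan, Sickel and Yang [YSY] identify the inner interpolation space for a list of unweighted non-separable couples, and leave other cases open.

### 1.2. Setting

**Cubes.** Let $\mathcal D_j$ be the set of half-open dyadic cubes in $\mathbb R^d$ of side $2^{-j}$, and let $\mathcal D=\bigcup_{j\ge0}\mathcal D_j$. Write $j_Q$ for the generation of $Q$ and $x_Q$ for its centre. Two cubes are *adjacent* if one is the parent of the other, or if they have the same size and their closures meet.

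**Measures.** A *measure* is a Borel measure with $0<\mu(Q)<\infty$ for all $Q\in\mathcal D$. It is *locally doubling* if $\mu(Q)\le C\mu(R)$ for adjacent $Q,R$.

Given $\mu_0,\mu_1$, put $\sigma=\mu_0+\mu_1$, $h_i=d\mu_i/d\sigma$ and $d\mu_\eta=h_0^{1-\eta}h_1^\eta\,d\sigma$. For $\eta=0,1$ this means $\mu_0,\mu_1$. We call the two measures *comparable*, written $\mu_0\sim\mu_1$, if

$$\int_Q\sqrt{h_0h_1}\,d\sigma\ge c\sqrt{\mu_0(Q)\mu_1(Q)}\qquad(Q\in\mathcal D).$$

**Weights.** A *weight of order* $p\in(0,\infty]$ is a pair $\mathbf w=(\mu,V)$, where $\mu$ is locally doubling and $V$ is a Borel function with values in the positive definite $m\times m$ matrices. We require positive definite *reducing matrices* $M_Q$ such that:

* **(W1)** $\|M_QM_R^{-1}\|\le C$ for adjacent $Q,R$.
* **(W2)** The norm of $\|VM_Q^{-1}\|$ in $L^p(Q,\mu/\mu(Q))$ is at most $C$.
* **(W3)** $\sup_Q\mu\{x\in Q:\|M_QV(x)^{-1}\|>K\}/\mu(Q)\to0$ as $K\to\infty$.

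The scalar case is $m=1$ and $V=M_Q=1$, with any locally doubling $\mu$. The setting of [SSV] is $\mu=w\,dx$ with $w\in A_\infty^{\rm loc}$.

Another example is $(dx,W^{1/p})$ with $W$ in Volberg's class $A_{p,\infty}\supset A_p$. The usual reducing operators satisfy (W2) by definition, and they satisfy (W3) on all cubes by [BHYY1, Corollary 3.9]. Condition (W1) follows from (W3) on $3Q$ and (W2) on $R$. Only cubes of bounded size are involved.

**Spaces.** For a sequence of functions $g=(g_j)_{j\ge0}$, let $\|g\|_Y$ be its $\ell^q(L^p(\mu))$ quasi-norm if $A=B$, and its $L^p(\mu;\ell^q)$ quasi-norm if $A=F$. The exception is $A=F$ with $q<p=\infty$, where

$$\|g\|_Y^q=\sup_{P\in\mathcal D}\frac1{\mu(P)}\int_P\sum_{j\ge j_P}|g_j|^q\,d\mu .$$

The sequence space $a_{p,q}(\mu)$, $a\in\{b,f\}$, has quasi-norm $\|t\|=\|(\sum_{Q\in\mathcal D_j}|t_Q|1_Q)_j\|_Y$.

As in [Ry, SSV], let $\mathcal S_e'$ be the dual of the space of smooth functions all of whose derivatives decay faster than every exponential. Take $\varphi_0\in C_c^\infty$ with $\int\varphi_0\neq0$, such that $\varphi=\varphi_0-2^{-d}\varphi_0(\cdot/2)$ has vanishing moments up to a large order $L$. Put $\varphi_j=2^{jd}\varphi(2^j\cdot)$ for $j\ge1$. The space $A^s_{p,q}(\mathbf w)$ consists of all $f\in(\mathcal S'_e)^m$ with

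$$\|f\|=\big\|(2^{js}|V(\varphi_j*f)|)_j\big\|_Y<\infty .$$

By Proposition 9 below, it does not depend on $\varphi_0$ once $L$ is large.

Let $\psi_{Q,\iota}(x)=\psi_\iota(2^jx-n)$, for $Q=2^{-j}(n+[0,1)^d)$, be the real, compactly supported Daubechies system of class $C^L$. Here $1\le\iota<2^d$, and these $\psi_\iota$ have vanishing moments up to order $L$. For $j=0$ the scaling function ($\iota=0$) is included.

Finally, define the matrix mean

$$V_0\natural V_1=\big(V_0(V_0^{-1}V_1^2V_0^{-1})^\theta V_0\big)^{1/2}.$$

For commuting matrices it equals $V_0^{1-\theta}V_1^\theta$.

### 1.3. Results

Let $\mathbf w_i=(\mu_i,V_i)$ be weights of order $p_i$ with reducing matrices $M_Q^i$. Put $A_i=A^{s_i}_{p_i,q_i}(\mathbf w_i)$.

For each $Q$ choose a basis $(e_{Q,k})_{k\le m}$ of $\mathbb C^m$ that is orthogonal for both Hilbert norms $|M_Q^i\,\cdot|$. Expand $f=\sum_\alpha c_\alpha\psi_{Q,\iota}e_{Q,k}$, where $\alpha=(Q,\iota,k)$. When $\mu_0\sim\mu_1$, put

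$$\omega^i_\alpha=2^{j_Qs_i}\Big(\frac{\mu_i(Q)}{\mu_\eta(Q)}\Big)^{1/p_i}|M_Q^ie_{Q,k}|,\qquad t_\alpha=(\omega_\alpha^0)^{1-\theta}(\omega_\alpha^1)^\theta|c_\alpha| .$$

Sequences indexed by $\alpha$ are measured in $a_{p,q}$ after taking the maximum of their moduli over $\iota$ and $k$.

**Theorem 1.**

**(a)** *Suppose $\mu_0\sim\mu_1$. Then $\mathbf w=(\mu_\eta,V_0\natural V_1)$ is a weight of order $p$, and $[A_0,A_1]_\theta$ is the closure of $A_0\cap A_1$ in $A^s_{p,q}(\mathbf w)$, with equivalent quasi-norms. If $p,q<\infty$, then*

$$[A_0,A_1]_\theta=A^s_{p,q}(\mathbf w).$$

**(b)** *Suppose $\mu_0\sim\mu_1$ and $\max(p,q)=\infty$. Put*

$$\gamma=\begin{cases}p/p_1-p/p_0,&p<\infty,\\ q/q_1-q/q_0,&q<\infty,\\ 0,&p=q=\infty.\end{cases}$$

*Then $[A_0,A_1]_\theta$ consists exactly of those $f\in A^s_{p,q}(\mathbf w)$ for which*

$$\lim_{N\to\infty}\Big\|\Big(t_\alpha\,1_{\{|\log(t_\alpha^\gamma\,\omega_\alpha^0/\omega_\alpha^1)|>N\}}\Big)_\alpha\Big\|_{a_{p,q}(\mu_\eta)}=0. \tag{1.2}$$

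**(c)** *Assume that neither $A_i$ is of type $B_{\infty,q_i}$, where $F_{\infty,\infty}$ counts as $B_{\infty,\infty}$. Suppose that, for some weight $\mathbf v$ of order $p$, the quasi-norms of $[A_0,A_1]_\theta$ and $A^s_{p,q}(\mathbf v)$ are equivalent on $A_0\cap A_1$. Then $\mu_0\sim\mu_1$.*

The exclusion in (c) is unavoidable. A scalar space $B^{s_i}_{\infty,q_i}(\mu_i)$ does not depend on $\mu_i$, so one may replace $\mu_i$ by the other measure and apply (a) and (b).

For sequence spaces, even doubling is unnecessary.

**Theorem 2.** *Let $\mu_0,\mu_1$ be arbitrary measures, and let $p_0,p_1<\infty$. There is a measure $\nu$ with*

$$a_{p_0,q_0}(\mu_0)^{1-\theta}a_{p_1,q_1}(\mu_1)^\theta=a_{p,q}(\nu)$$

*and equivalent quasi-norms if and only if $\mu_0\sim\mu_1$. In that case one can take $\nu=\mu_\eta$.*

Any two $A_\infty^{\rm loc}$ weights are comparable [SSV, Lemma 17], so Theorem 1 contains (1.1). To my knowledge, the following points are new.

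1. The condition on the weights is necessary and sufficient. It admits, for example, any singular doubling $\mu_0$ together with $d\mu_1=|x|\,d\mu_0$.
2. The answer is explicit for all exponents. The complete description (1.2) is new even without weights. It rests on Shestakov's formula for the outer method, proved here without separability (Proposition 3).
3. The matrix weights need only satisfy a local $A_\infty$ condition, and $p_i=\infty$ is allowed.
4. By Lemma 6, the classes $\mathfrak W(\theta,p_0,p_1)$, $p_i<\infty$, whose characterization is asked for in [SSV, §3.3], all equal the class of comparable pairs. By Theorem 2, this is exactly the class for which the $f$-space formula [SSV, Theorem 12] holds.

As in [SSV], our spaces are inhomogeneous and the weights do not depend on $j$.

## 2. Interpolation of sequence lattices

We use the complex method as defined in [SSV]. A function $g$ is *admissible* if:

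* it is bounded and continuous from $\{0\le\operatorname{Re}z\le1\}$ into $X_0+X_1$;
* it is locally a convergent power series in the interior;
* the traces $\tau\mapsto g(i+\mathrm i\tau)$ are bounded and continuous into $X_i$.

Its quasi-norm is $\|g\|=\max_i\sup_\tau\|g(i+\mathrm i\tau)\|_{X_i}$. The space $[X_0,X_1]_\theta$ consists of the values $g(\theta)$, with the quotient quasi-norm.

Let $X_0,X_1$ be quasi-Banach lattices of sequences containing all finite sequences. Assume that for some $r\in(0,1]$ both satisfy Minkowski's inequality

$$\Big\|\Big(\int|x_\tau|^r\,d\pi(\tau)\Big)^{1/r}\Big\|_{X_i}^r\le\int\|x_\tau\|_{X_i}^r\,d\pi(\tau) \tag{2.1}$$

for $\sigma$-finite $\pi$. All diagonal rescalings of the spaces $a_{p_i,q_i}(\mu_i)$ satisfy this with $r=\min(1,p_0,p_1,q_0,q_1)$.

The expression $\inf\{\|x_0\|_{X_0}^r+\|x_1\|_{X_1}^r:|x|^r\le|x_0|^r+|x_1|^r\}^{1/r}$ is an equivalent lattice $r$-convex quasi-norm on $X_0+X_1$. Hence the sum is analytically convex [KMM, Theorem 7.8], as the definition in [SSV] requires.

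Let $X=X_0^{1-\theta}X_1^\theta$ be the Calderón product. Its quasi-norm is the infimum of $\|x_0\|_{X_0}^{1-\theta}\|x_1\|_{X_1}^\theta$ over $|x|\le|x_0|^{1-\theta}|x_1|^\theta$.

**Proposition 3.** *The space $[X_0,X_1]_\theta$ is the closure of $X_0\cap X_1$ in $X$, with equivalent quasi-norms. Moreover, let $|x|=x_0^{1-\theta}x_1^\theta$ with $0\le x_i\in X_i$, and put $\Lambda=\log(x_1/x_0)$ on the support of $x$. Then $x$ lies in this closure if and only if $\|x1_{\{|\Lambda|>N\}}\|_X\to0$ as $N\to\infty$.*

*Proof. Step 1: the criterion.* It is sufficient, because $|x|1_{\{|\Lambda|\le N\}}\le e^N\min(x_0,x_1)$.

Conversely, let $y\in X_0\cap X_1$. Then $|x|\le|x-y|+\min(|x|,|y|)$, and

$$\min(|x|,|y|)1_{\{|\Lambda|>N\}}\le e^{-\theta(1-\theta)N}\big(|y|^{1-\theta}x_1^\theta+x_0^{1-\theta}|y|^\theta\big).$$

Hence $\limsup_N\|x1_{\{|\Lambda|>N\}}\|_X\lesssim\|x-y\|_X$, which proves necessity.

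*Step 2: the closure embeds into $[X_0,X_1]_\theta$.* For $0\neq y\in X_0\cap X_1$, write $|y|=y_0^{1-\theta}y_1^\theta$ with $\|y_i\|_{X_i}\le2\|y\|_X$. Let $\Lambda_y$ be $\log(y_1/y_0)$ truncated at $\pm N$. Then

$$|y|e^{-\theta\Lambda_y}\le y_0+e^{-\theta N}|y|,\qquad |y|e^{(1-\theta)\Lambda_y}\le y_1+e^{-(1-\theta)N}|y|.$$

The function $g_y(z)=ye^{(z-\theta)\Lambda_y}$ is continuous into $X_0\cap X_1$, and for large $N$ it satisfies $\|g_y\|\le3\|y\|_X$.

By Step 1, any $x$ in the closure is a sum of disjointly supported $y^{(k)}\in X_0\cap X_1$, $k\ge0$, with $\|y^{(k)}\|_X\le2^{-k}\|x\|_X$. Put $g=\sum_kg_{y^{(k)}}$. This series converges uniformly in $X_i$ on the boundary lines. It also converges uniformly in $X_0+X_1$ on the strip, since $|g_y(z)|\le|g_y(0)|+|g_y(1)|$.

The sum has the form $g(z)=xe^{(z-\theta)\Lambda'}$ with $\Lambda'$ real. At a point at distance $\varepsilon$ from the boundary, its $n$-th Taylor coefficient is therefore dominated by $\varepsilon^{-n}(|g(0)|+|g(1)|)$. So $g$ is admissible, $g(\theta)=x$, and $\|g\|\lesssim\|x\|_X$.

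*Step 3: the converse.* Let $g$ be admissible and $x=g(\theta)$. Put

$$\rho_i(g)=\Big(\frac12\int_{\mathbb R}|g(i+\mathrm i\tau)|^re^{-|\tau|}\,d\tau\Big)^{1/r}.$$

By (2.1), $\|\rho_i(g)\|_{X_i}\le\|g\|$.

Fix a closed disc $\Delta$ centred at $\theta$ inside the open strip. For $z\in\Delta$ the Poisson kernels of the strip are $O(e^{-|\tau|})$. Subharmonicity of $\log|g|$ and Jensen's inequality give, in each coordinate,

$$|g(z)|\le C\rho_0(g)^{1-\operatorname{Re}z}\rho_1(g)^{\operatorname{Re}z}\qquad(z\in\Delta). \tag{2.2}$$

With $\rho=\rho_0(g)^{1-\theta}\rho_1(g)^\theta$ we get $|x|\le C\rho$, so $\|x\|_X\lesssim\|g\|$.

On the support of $x$ put $\Lambda=\log(\rho_1(g)/\rho_0(g))$. By (2.2), $|g(z)e^{-(z-\theta)\Lambda}|\le C\rho$ on $\Delta$. Cauchy's estimate gives $|g(\theta+\mathrm ih)e^{-\mathrm ih\Lambda}-x|\le Ch\rho$ for small $h>0$. Writing $g_h=g(\cdot+\mathrm ih)-g$, we obtain

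$$|x|\,|e^{\mathrm ih\Lambda}-1|\le|g_h(\theta)|+Ch\rho .$$

Average the $r$-th power over $0<h<\delta$. Where $|\Lambda|\ge2\pi/\delta$, the average of $|e^{\mathrm ih\Lambda}-1|^r$ is bounded below by a positive constant. Applying (2.2) to $g_h$ and then Hölder's inequality gives

$$|x|1_{\{|\Lambda|\ge2\pi/\delta\}}\lesssim y_{0,\delta}^{1-\theta}y_{1,\delta}^\theta+\delta\rho,\qquad y_{i,\delta}=\Big(\frac1\delta\int_0^\delta\rho_i(g_h)^r\,dh\Big)^{1/r}.$$

By (2.1), continuity of the traces and dominated convergence, $\|y_{i,\delta}\|_{X_i}\to0$ as $\delta\to0$. Since $x1_{\{|\Lambda|<2\pi/\delta\}}\in X_0\cap X_1$, the sequence $x$ lies in the closure. ∎

## 3. Sequence spaces over one measure

The two lemmas in this section go back to Frazier and Jawerth [FJ]; see [Bo, CV] for general measures. We include proofs in the generality we need.

Let $D(Q,R)$ be the distance in the adjacency graph, which has bounded degree. Put $Q_*=[0,1)^d$. We use two elementary facts:

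* $1+D(Q_*,Q)\approx1+j_Q+|x_Q|$;
* if $\operatorname{dist}(Q,R)\le K2^{-\min(j_Q,j_R)}$, then $D(Q,R)\le|j_Q-j_R|+C_K$.

**Lemma 4.** (i) *For any measure $\mu$, if $E_Q\subset Q$ and $\mu(E_Q)\ge c\mu(Q)$, then*

$$\|t\|_{a_{p,q}(\mu)}\approx\Big\|\Big(\sum_{Q\in\mathcal D_j}|t_Q|1_{E_Q}\Big)_j\Big\|_Y.$$

(ii) *If $\mu$ is locally doubling, there is $N_0$ such that*

$$\Big\|\Big(\sum_Re^{-N_0D(Q,R)}|t_R|\Big)_Q\Big\|\lesssim\|t\|,\qquad |t_Q|\lesssim e^{N_0D(Q_*,Q)}\|t\|.$$

*Proof.* For (ii) it suffices to show that $(\mathcal Nt)_Q=\max_{D(Q,R)\le1}|t_R|$ is bounded. Indeed, the sum in (ii) is at most $\sum_ne^{-N_0n}C^n(\mathcal N^nt)_Q$, and $|t_Q|\le(\mathcal N^{D(Q_*,Q)}t)_{Q_*}$.

For $b_{p,q}$ and $f_{\infty,q}$, both (i) and the boundedness of $\mathcal N$ are immediate from the definitions. So consider $f_{p,q}$ with $p<\infty$.

In (i) take $B_Q=Q$. In (ii) take $B_Q=3Q$ and $E_Q=Q$, noting that every cube adjacent to $Q$ lies in $3Q$. In both cases $\mu(E_Q)\ge c\mu(B_Q)$. The $\mu$-maximal operator $\mathcal M$ over the sets $B_Q$ is of weak type $(1,1)$, by nestedness in (i) and by Vitali's lemma in (ii).

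Put $T_E=(\sum|t_Q|^q1_{E_Q})^{1/q}$ and define $T_B$ likewise. It remains to prove $\|T_B\|_p\lesssim\|T_E\|_p$.

If $q\le p$, this follows by duality from $\int T_B^qh\,d\mu\le c^{-1}\int T_E^q\,\mathcal Mh\,d\mu$ for $h\ge0$.

If $p<q$, put $\Omega=\{T_E>\tau\}$ and $\Omega^*=\{\mathcal M1_\Omega>c/2\}$. Whenever $B_Q\not\subset\Omega^*$, we have $\mu(E_Q\setminus\Omega)\ge\frac c2\mu(B_Q)$. Chebyshev's inequality outside $\Omega^*$ then gives

$$\mu\{T_B>\tau\}\lesssim\mu\{T_E>\tau\}+\tau^{-q}\int_{\{T_E\le\tau\}}T_E^q\,d\mu,$$

where the last term is absent if $q=\infty$. Multiply by $\tau^{p-1}$ and integrate. ∎

Suppose $\|t\|_{f_{\infty,q}(\mu)}\le1$ with $q<\infty$. The sets $E_Q=\{x\in Q:\sum_{R\subset Q}|t_R|^q1_R(x)\le K\}$ satisfy

$$\mu(Q\setminus E_Q)\le\mu(Q)/K,\qquad\sum_Q|t_Q|^q1_{E_Q}\le K. \tag{3.1}$$

The first bound is Chebyshev's inequality. For the second, consider the largest $Q$ with $x\in E_Q$.

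**Lemma 5.** *For every measure $\mu$ and all exponents, $a_{p_0,q_0}(\mu)^{1-\theta}a_{p_1,q_1}(\mu)^\theta=a_{p,q}(\mu)$.*

*Proof.* The inclusion "$\subset$" is Hölder's inequality. If a factor is $f_{\infty,q_i}$ with $q_i<\infty$, first pass to the sets (3.1) with $K=4$, intersecting them if there are two such factors, and use Lemma 4(i).

Conversely, let $t\ge0$ have quasi-norm $1$. We construct $t^{(i)}$ of bounded quasi-norm, vanishing where $t$ does, with $t=(t^{(0)})^{1-\theta}(t^{(1)})^\theta$.

If $\max(p,q)=\infty$, take

$$t^{(i)}=t^{p/p_i}\ \ (p<\infty),\qquad t^{(i)}=t^{q/q_i}\ \ (q<\infty),\qquad t^{(i)}=t\ \ (p=q=\infty). \tag{3.2}$$

Now let $p,q<\infty$. For $b$-spaces take $t_Q^{(i)}=t_Q^{p/p_i}n_{j_Q}^{q/q_i-p/p_i}$, where $n_j^p=\sum_{Q\in\mathcal D_j}t_Q^p\mu(Q)$.

For $f$-spaces, let $n_Q$ be a $\mu$-median on $Q$ of $T=(\sum t_R^q1_R)^{1/q}$. Take $t_Q^{(i)}=t_Q^{q/q_i}n_Q^{p/p_i-q/q_i}$. Whatever the sign of the last exponent, $t_Q^{(i)}\le t_Q^{q/q_i}T^{p/p_i-q/q_i}$ on a set $E_Q^i\subset Q$ of at least half the measure of $Q$. Hence $\|(t_Q^{(i)}1_{E_Q^i})_Q\|_{\ell^{q_i}}\le T^{p/p_i}$ pointwise, and Lemma 4(i) applies. ∎

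## 4. Comparable measures

For a cube $Q$ write $k_i=h_i/\mu_i(Q)$, so that $\int_Qk_i\,d\sigma=1$. Put

$$H_Q=\{x\in Q:K^{-1}k_0\le k_1\le Kk_0\}.$$

**Lemma 6.** *For arbitrary measures and any $\eta\in(0,1)$, each of the following is equivalent to $\mu_0\sim\mu_1$.*

1. *$\mu_\eta(Q)\approx\mu_0(Q)^{1-\eta}\mu_1(Q)^\eta$ for all $Q$.*
2. *For some $K$ and $c>0$, $\mu_0(H_Q)\ge c\mu_0(Q)$ for all $Q$.*
3. *Some measure $\nu$ satisfies $\nu(Q)\approx\mu_0(Q)^{1-\eta}\mu_1(Q)^\eta$ for all $Q$.*

*Proof.* The upper bound in 1 is Hölder's inequality, so 1 says that $\int_Qk_0^{1-\eta}k_1^\eta\,d\sigma\ge c$. On $H_Q$ the integrand is comparable to $k_0$. Off $H_Q$ it is at most $K^{-\eta}k_0+K^{\eta-1}k_1$. This proves 1⇔2. Condition 2 does not involve $\eta$, and 1 with $\eta=1/2$ is comparability.

Clearly 1 implies 3. Assume 3, and let $\mathbb E_n$ denote $\sigma$-averaging over the cubes of $\mathcal D_n$. Summing over the subcubes of $Q$ in $\mathcal D_n$ gives

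$$\nu(Q)\approx\int_Q(\mathbb E_nh_0)^{1-\eta}(\mathbb E_nh_1)^\eta\,d\sigma.$$

By bounded martingale convergence the right side tends to $\mu_\eta(Q)$. This gives 1. ∎

**Proof of Theorem 2.** Testing the identity on unit sequences gives condition 3 of Lemma 6. This proves necessity.

Conversely, let $\mu_0\sim\mu_1$. The set $H_Q$ carries a fixed proportion of $Q$ for each of $\mu_0,\mu_1,\mu_\eta$. On it, $d\mu_i/d\mu_\eta\approx\mu_i(Q)/\mu_\eta(Q)$. Lemma 4(i), applied to $\mu_i$ and to $\mu_\eta$ with $E_Q=H_Q$, gives

$$\|t\|_{a_{p_i,q_i}(\mu_i)}\approx\big\|\big((\mu_i(Q)/\mu_\eta(Q))^{1/p_i}t_Q\big)_Q\big\|_{a_{p_i,q_i}(\mu_\eta)}.$$

The $\theta$-geometric mean of the two multipliers is $(\mu_0(Q)^{1-\eta}\mu_1(Q)^\eta/\mu_\eta(Q))^{1/p}\approx1$. Now apply Lemma 5. ∎

The *$\mu$-Carleson constant* of a family $\mathcal F\subset\mathcal D$ is $\sup_P\mu(P)^{-1}\sum_{Q\in\mathcal F,\,Q\subset P}\mu(Q)$. The next lemma is a local form of classical $A_\infty$ theory. Its first implication is the argument of Coifman and Fefferman [CF].

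**Lemma 7.** *For locally doubling $\mu_0,\mu_1$ the following are equivalent.*

1. *$\mu_0\sim\mu_1$.*
2. *$\mu_1=h\mu_0$, and for some $\varepsilon>0$ and all $Q$,*
$$\Big(\frac1{\mu_0(Q)}\int_Qh^{1+\varepsilon}d\mu_0\Big)^{1/(1+\varepsilon)}\le C\,\frac{\mu_1(Q)}{\mu_0(Q)}.$$
3. *For every $\varepsilon>0$ there is $\delta>0$ such that $E\subset Q$ and $\mu_0(E)<\delta\mu_0(Q)$ imply $\mu_1(E)\le\varepsilon\mu_1(Q)$.*
4. *$f_{\infty,q}(\mu_0)\hookrightarrow f_{\infty,q}(\mu_1)$ for every $q<\infty$.*
5. *Finite families with $\mu_0$-Carleson constant at most $2$ have uniformly bounded $\mu_1$-Carleson constants.*

*In particular, by 3, $\sim$ is an equivalence relation on locally doubling measures. The constants in 2 depend only on the comparability constant and the doubling constant of $\mu_0$.*

*Proof.* **1⇒2.** Let $\mu_1=h\mu_0+\mu_{\rm s}$ be the Lebesgue decomposition. For $\tau>\tau_0=\mu_1(Q)/\mu_0(Q)$, take the maximal $R\subset Q$ with $\mu_1(R)>\tau\mu_0(R)$. By martingale convergence they cover $\sigma$-almost all of $Q\cap\{h_1>\tau h_0\}$.

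By maximality, doubling and Lemma 6, each such $R$ satisfies $\mu_1(R)\lesssim\tau\mu_0(R)\lesssim\tau\mu_0(R\cap\{h>c\tau\})$. Hence

$$\mu_{\rm s}(Q)+\int_{Q\cap\{h>\tau\}}h\,d\mu_0\le C\tau\,\mu_0(Q\cap\{h>c\tau\}).$$

Letting $\tau\to\infty$ shows $\mu_{\rm s}=0$. Now multiply by $\varepsilon\tau^{\varepsilon-1}$, with $\varepsilon\le1$, and integrate over $(\tau_0,n)$. For $I_n=\int_Qh\min(h,n)^\varepsilon d\mu_0$ this gives $I_n\le\tau_0^\varepsilon\mu_1(Q)+C'\varepsilon I_n$. Choose $\varepsilon$ small and let $n\to\infty$.

**2⇒3** is Hölder's inequality.

**3⇒4** follows from (3.1) with $K$ large and Lemma 4(i) for $\mu_1$.

**4⇒5** follows by taking indicator sequences.

**5⇒1.** Let $b$ be twice the doubling constant of $\mu_0$. Let $E\subset Q$ be a union of dyadic cubes with $\mu_0(E)<b^{-n}\mu_0(Q)$. For $1\le k\le n$, let $\mathcal F_k$ consist of the maximal $R\subset Q$ with $\mu_0(E\cap R)>b^{-k}\mu_0(R)$.

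Each $\mathcal F_k$ covers $E$, and its cubes satisfy $\mu_0(E\cap R)\le\frac12b^{1-k}\mu_0(R)$. So the families are disjoint, and the cubes of $\mathcal F_{k-1}$ fill at most half of each cube of $\mathcal F_k$. Their union therefore has $\mu_0$-Carleson constant at most $2$. Applying 5 to its finite subfamilies gives $n\mu_1(E)\le C\mu_1(Q)$. By outer regularity, 3 follows for all Borel sets.

Finally, $Q\cap\{k_1>Kk_0\}$ has $\mu_0$-proportion at most $1/K$, and $Q\cap\{k_1<k_0/K\}$ has $\mu_1$-proportion at most $1/K$. For large $K$, condition 3 gives $\mu_1(H_Q)\ge\frac12\mu_1(Q)$. Thus $\mu_0(H_Q)\ge\mu_0(Q)/(2K)$, and Lemma 6 gives 1. ∎

## 5. Weights and wavelets

Fix a weight $(\mu,V)$ of order $p$, and put $\Gamma_Q=\|VM_Q^{-1}\|1_Q$. By (W2) and (W3) there is $K$ such that

$$G_Q=\{x\in Q:\|VM_Q^{-1}\|\le K,\ \|M_QV^{-1}\|\le K\}$$

satisfies $\mu(G_Q)\ge\frac34\mu(Q)$.

Suppose $p<\infty$ and $e\ne0$. Using (W2) for upper bounds and $G_Q$ for lower bounds, we get

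$$\int_Q|Ve|^u\,d\mu\approx|M_Qe|^u\mu(Q)\qquad(u=p,\ p/2).$$

So the measures $|Ve|^p\mu$ are locally doubling and comparable to $\mu$, uniformly in $e$. Lemma 7(2), applied to the columns $e$ of $M_Q^{-1}$, gives $\varepsilon>0$ with

$$\int_Q\Gamma_Q^{p+\varepsilon}\,d\mu\le C\mu(Q). \tag{5.1}$$

We also have $\|M_QV^{-1}\|^{-1}\le(\det V/\det M_Q)^{1/m}\le\|VM_Q^{-1}\|$. The same reasoning therefore shows that $\tilde\mu=(\det V)^{p/m}\mu$ is locally doubling and satisfies

$$\tilde\mu\sim\mu,\qquad\tilde\mu(Q)\approx(\det M_Q)^{p/m}\mu(Q). \tag{5.2}$$

For Lebesgue measure and global weight classes, the next estimate is in [FR, BHYY2].

**Lemma 8.** $\|(\sum_{Q\in\mathcal D_j}|t_Q|\Gamma_Q)_j\|_Y\lesssim\|t\|_{a_{p,q}(\mu)}$.

*Proof.* This is immediate from (W2) unless $A=F$ and $p<\infty$. In that case we use stopping cubes, starting from $\mathcal D_0$.

The *successors* of a stopping cube $P$ are the maximal $P'\subset P$ with $\max(\|M_{P'}M_P^{-1}\|,\|M_PM_{P'}^{-1}\|)>K^2$. For these, $G_{P'}\cap G_P=\emptyset$. Hence $\sum\mu(P')\le\frac43\mu(P\setminus G_P)\le\frac13\mu(P)$. The sets $E_P=P\setminus\bigcup P'$ are thus disjoint and satisfy $\mu(E_P)\ge\frac23\mu(P)$.

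Let $\mathcal C(P)$ consist of the subcubes of $P$ that lie in no successor. We have three bounds.

* For $Q\in\mathcal C(P)$, $\Gamma_Q\approx\Gamma_P$ on $Q$.
* Consequently $\Gamma_P\lesssim1$ almost everywhere on $E_P$, by (W2) and martingale convergence.
* On a successor $P'$, $\Gamma_P\lesssim\Gamma_{P'}$, by (W1) for $P'$ and its parent.

Put $T=(\sum_Q|t_Q|^q1_Q)^{1/q}$, and let $T_P$ be the same expression summed over $\mathcal C(P)$ only. On a successor $P'$, the function $T_P$ equals a constant $c_{P'}\le\inf_{P'}T$. Put $c_P=0$ for $P\in\mathcal D_0$. For $0<r<\min(p,q)$, the three bounds give

$$\Big(\sum_Q|t_Q|^q\Gamma_Q^q\Big)^{1/q}\lesssim T+\Big(\sum_Pc_P^r\Gamma_P^r\Big)^{1/r}.$$

Let $h\ge0$ have norm one in $L^{(p/r)'}(\mu)$, and put $u=((p+\varepsilon)/r)'<(p/r)'$. By Hölder's inequality, (5.1) and the dyadic maximal theorem,

$$\sum_Pc_P^r\int\Gamma_P^rh\,d\mu\lesssim\sum_Pc_P^r\,\mu(E_P)\inf_P(\mathcal Mh^u)^{1/u}\le\int T^r(\mathcal Mh^u)^{1/u}d\mu\lesssim\|T\|_p^r .$$

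Duality completes the proof. ∎

**Proposition 9.** *Let $L$ be sufficiently large. Then $f\mapsto\lambda_{Q,\iota}=2^{j_Qd}\langle f,\psi_{Q,\iota}\rangle$ is an isomorphism of $A^s_{p,q}(\mu,V)$ onto the space of $\mathbb C^m$-valued sequences for which*

$$t_Q=2^{j_Qs}\max_\iota|M_Q\lambda_{Q,\iota}|$$

*belongs to $a_{p,q}(\mu)$. Its inverse is $\lambda\mapsto\sum\lambda_{Q,\iota}\psi_{Q,\iota}$.*

*Proof.* By (W1) there is $N_1$ with

$$2^{(j_Q-j_R)s}\|M_QM_R^{-1}\|\le e^{N_1D(Q,R)}. \tag{5.3}$$

We use Rychkov's local reproducing formula [Ry, Theorem 1.6]. For every $L'$ there are $\zeta_0,\zeta\in C_c^\infty$, with $\zeta$ having vanishing moments up to order $L'$, such that every distribution satisfies

$$f=\sum_{k\ge0}\zeta_k*\varphi_k*f,\qquad\zeta_k=2^{kd}\zeta(2^k\cdot)\quad(k\ge1). \tag{5.4}$$

*Step 1: local suprema.* For $Q\in\mathcal D_j$ put $u_Q=2^{js}\sup_Q|M_Q(\varphi_j*f)|$. We claim that $\|u\|\approx\|f\|$. Lemma 8 gives $\|f\|\lesssim\|u\|$. For the converse we adapt the maximal function arguments of Peetre and Rychkov.

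For $N\ge N_0$ put $u_Q^*=\sup_Re^{-ND(Q,R)}u_R$, and note that $(u^*)^*=u^*$. Suppose for the moment that $u^*$ is finite. Dilating (5.4) gives, with $\Phi_j=2^{jd}(\zeta_0*\varphi_0)(2^j\cdot)$,

$$\varphi_j*f=\Phi_j*(\varphi_j*f)+\sum_{k>j}(\varphi_j*\zeta_k)*(\varphi_k*f).$$

The kernels are supported in a ball of radius $C2^{-j}$. They satisfy $\|\nabla\Phi_j\|_1\lesssim2^j$ and $\|\nabla(\varphi_j*\zeta_k)\|_1\lesssim2^j2^{-(k-j)L'}$. Choose $L'$ with $2^{L'}>e^{N+N_1}$. Then (5.3) gives

$$2^{j(s-1)}\sup_Q|M_Q\nabla(\varphi_j*f)|\le C_Nu_Q^* .$$

Let $v_Q=2^{js}\max_{Q'}\inf_{Q'}|M_Q(\varphi_j*f)|$, where $Q'$ runs over the subcubes of $Q$ in $\mathcal D_{j+n}$. For $n=n(N)$ large, the mean value theorem gives $u\le v+\frac12u^*$. Therefore $u^*\le2v^*$.

For a maximizing $Q'$, we have $v_Q\le C_n2^{js}|V(\varphi_j*f)|$ on $G_{Q'}$, and $\mu(G_{Q'})\ge c_n\mu(Q)$. The two parts of Lemma 4 now give

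$$\|u\|\le2\|v^*\|\lesssim\|v\|\le C_N\|f\|. \tag{5.5}$$

It remains to remove the finiteness assumption. Since $f\in(\mathcal S_e')^m$, the sequence $u_Q$ grows at most exponentially in $D(Q_*,Q)$. So $u^*$ is finite for some $N$ depending on $f$. If $\|f\|<\infty$, then (5.5) shows $u\in a_{p,q}(\mu)$. By Lemma 4(ii), $u^*$ is then finite for $N=N_0$. Hence (5.5) holds with a constant independent of $f$.

*Step 2: analysis.* By Step 1, Lemma 4(ii) and (5.3), $|\varphi_k*f(x)|\lesssim e^{N_2(k+|x|)}\|f\|$ with $N_2$ independent of $L$. Fix an integer $l$ with $2^l>e^{N_2}$. We require $L>l$ and $2^L\ge e^{N_0+N_1}$, and we take $L'=L$.

For $\phi\in C_c^l$ we have $\|\zeta_k(-\cdot)*\phi\|_\infty\lesssim2^{-kl}\|\phi\|_{C^l}$. So $f$ has order at most $l$, and (5.4) may be tested against $C^l_c$, in particular against the wavelets.

For $Q\in\mathcal D_j$, Taylor's formula and the vanishing moments give

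$$2^{jd}\|\zeta_k(-\cdot)*\psi_{Q,\iota}\|_1+\|\varphi_k*\psi_{Q,\iota}\|_\infty\lesssim2^{-L|j-k|}. \tag{5.6}$$

Both convolutions vanish on $R\in\mathcal D_k$ unless $D(Q,R)\le|j-k|+C$. Hence $t_Q\lesssim\sum_Re^{-N_0D(Q,R)}u_R$, and so $\|t\|\lesssim\|f\|$.

*Step 3: synthesis.* If $t\in a_{p,q}(\mu)$, then likewise $|\lambda_{Q,\iota}|\lesssim e^{N_2(j_Q+|x_Q|)}\|t\|$. Also

$$\Big|\int\psi_{Q,\iota}\phi\,dx\Big|\lesssim2^{-j_Q(d+l)}\|\phi\|_{C^l(B(x_Q,C))}.$$

So $f=\sum\lambda_{Q,\iota}\psi_{Q,\iota}$ converges in $(\mathcal S_e')^m$ and as a functional on $C_c^l$. By orthogonality its coefficients are $\lambda$. By (5.6), $u_Q\lesssim\sum_Re^{-N_0D(Q,R)}t_R$, so $\|f\|\lesssim\|t\|$.

Finally, the wavelet expansion of any $\phi\in C_c^\infty$ converges in $C^l$ with supports in a fixed compact set, because $L>l$. Hence the coefficient map is injective on all distributions of order at most $l$. ∎

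The proof also shows that these spaces are complete and embed continuously in $(\mathcal S'_e)^m$. One wavelet system serves finitely many spaces at once, and the coefficient map is injective on their sum.

**Lemma 10 (change of measure).** *Let $(\nu,V)$ be a weight of order $p$ with reducing matrices $M_Q$. Let $\mu\sim\nu$ be locally doubling, and put $h=d\nu/d\mu$. Then $(\mu,h^{1/p}V)$ is a weight of order $p$ with reducing matrices $(\nu(Q)/\mu(Q))^{1/p}M_Q$. It defines the same spaces $A^s_{p,q}$ as $(\nu,V)$.*

*Proof.* By Lemma 7 the two measures have the same null sets. Conditions (W1) and (W2) are immediate.

The set $\{x\in Q:h<\varepsilon\nu(Q)/\mu(Q)\}$ has $\nu$-measure at most $\varepsilon\nu(Q)$. So the exceptional sets in (W3) have uniformly small $\nu$-proportion. By Lemma 7(3) they also have uniformly small $\mu$-proportion.

The two quasi-norms are identical, except for $F_{\infty,q}$ with $q<\infty$. There they are equivalent by Proposition 9 and Lemma 7(4). ∎

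## 6. Proof of Theorem 1

We use simultaneous diagonalization, as is done for matrix-weighted $L^p$ spaces in [CCE]. Suppose a basis $(e_k)$ is orthogonal for both $|U_0\cdot|$ and $|U_1\cdot|$. Then the vectors $U_0e_k$ are orthogonal eigenvectors of $U_0^{-1}U_1^2U_0^{-1}$. Hence the basis is also orthogonal for $|(U_0\natural U_1)\cdot|$, and

$$|(U_0\natural U_1)e_k|=|U_0e_k|^{1-\theta}|U_1e_k|^\theta. \tag{6.1}$$

Thus $|(U_0\natural U_1)\cdot|$ is the complex interpolation norm of the two Hilbert norms on $\mathbb C^m$. Interpolating the identity map gives

$$\|(U_0\natural U_1)(W_0\natural W_1)^{-1}\|\le\|U_0W_0^{-1}\|^{1-\theta}\|U_1W_1^{-1}\|^\theta. \tag{6.2}$$

Also $\det(U_0\natural U_1)=(\det U_0)^{1-\theta}(\det U_1)^\theta$.

### Parts (a) and (b)

Put $\mu=\mu_\eta$. By Lemma 6(1), $\mu$ is locally doubling. The same condition with parameters $\eta/2$ and $(1+\eta)/2$ shows that $\mu\sim\mu_0$ and $\mu\sim\mu_1$. For $\eta\in\{0,1\}$ these statements are trivial.

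By Lemma 10 we may replace $\mathbf w_i$ by $(\mu,(d\mu_i/d\mu)^{1/p_i}V_i)$. This changes neither $A_i$ nor $\omega^i$. It does not change $V_0\natural V_1$ either, since

$$(d\mu_0/d\mu)^{(1-\theta)/p_0}(d\mu_1/d\mu)^{\theta/p_1}=1 .$$

So assume $\mu_0=\mu_1=\mu$.

By (6.2) and Hölder's inequality, the matrices $M_Q=M_Q^0\natural M_Q^1$ satisfy (W1)–(W3) for $V_0\natural V_1$ with exponent $p$. Thus $\mathbf w$ is a weight of order $p$.

By Proposition 9, the map $f\mapsto(c_\alpha)$ identifies the couple $(A_0,A_1)$ with the lattice couple

$$X_i=\{c:\omega^ic\in a_{p_i,q_i}(\mu)\}.$$

By (6.1), it identifies $A^s_{p,q}(\mathbf w)$ with

$$\{c:(\omega^0)^{1-\theta}(\omega^1)^\theta c\in a_{p,q}(\mu)\}.$$

By Lemma 5 this last space is $X_0^{1-\theta}X_1^\theta$. Proposition 3 now gives the closure statement. If $p,q<\infty$, finite sequences are dense in $a_{p,q}(\mu)$, which completes (a).

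For (b), take $t^{(i)}$ from (3.2) and put $x_i=t^{(i)}/\omega^i\in X_i$. Then $|c|=x_0^{1-\theta}x_1^\theta$ and $x_1/x_0=t^\gamma\omega^0/\omega^1$. The criterion of Proposition 3 is exactly (1.2).

### Part (c)

Let $\mathbf v=(\nu,U)$ have reducing matrices $M'_Q$. Put $M_Q=M_Q^0\natural M_Q^1$, $Z_i=a_{p_i,q_i}(\mu_i)$ and $Z=Z_0^{1-\theta}Z_1^\theta$.

Apply the hypothesis to finite sums $\sum_Q2^{-j_Qs}\psi_{Q,1}\xi_Q$ with $\xi_Q\in\mathbb C^m$. Propositions 3 and 9 do not require comparability. Together with (6.1) they give

$$\|(|M_Q\xi_Q|)_Q\|_Z\approx\|(|M_Q'\xi_Q|)_Q\|_{a_{p,q}(\nu)}. \tag{6.3}$$

For a single cube this reads

$$\big(\mu_0(Q)^{1-\eta}\mu_1(Q)^\eta\big)^{1/p}|M_Q\xi|\approx\nu(Q)^{1/p}|M'_Q\xi|. \tag{6.4}$$

Up to symmetry there are three cases.

*Case 1: $p_0,p_1<\infty$.* Take determinants in (6.4) and use (5.2). This gives $\tilde\nu(Q)\approx\tilde\mu_0(Q)^{1-\eta}\tilde\mu_1(Q)^\eta$. By Lemma 6, $\tilde\mu_0\sim\tilde\mu_1$. Since $\tilde\mu_i\sim\mu_i$, transitivity gives $\mu_0\sim\mu_1$.

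*Case 2: $A=F$, $p_0=p_1=\infty$ and $q_0,q_1<\infty$.* By (6.3) and (6.4), $\|t\|_Z\approx\|t\|_{f_{\infty,q}(\nu)}$ for finite sequences $t$.

Let $\mathcal F$ be a finite family with $\nu$-Carleson constant at most $2$. Then $1_{\mathcal F}\le x_0^{1-\theta}x_1^\theta$ with $\|x_i\|_{Z_i}\le C$. In particular $x_i\le C$ pointwise. This forces $x_i\ge c1_{\mathcal F}$ for both $i$, so $\mathcal F$ has bounded $\mu_i$-Carleson constant. By Lemma 7, $\mu_0\sim\nu\sim\mu_1$.

*Case 3: $A=F$, $p_0<p_1=\infty$ and $q_1<\infty$.* Here $\eta=0$. Taking determinants in (6.4) gives

$$\tilde\nu(Q)\approx\tilde\mu_0(Q)(\det M_Q^1)^{\theta p/m}.$$

Let $R\subset Q$. Evaluating at a typical point of the set $G_R$ for $\mathbf w_1$, and using (W2) with $p_1=\infty$, we get $\|M_R^1(M_Q^1)^{-1}\|\le C$. Hence $\tilde\nu(R)/\tilde\nu(Q)\lesssim\tilde\mu_0(R)/\tilde\mu_0(Q)$. By outer regularity this extends from cubes $R$ to Borel subsets of $Q$. Lemma 7(3) and (5.2) give $\nu\sim\mu_0$.

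By Lemma 10 we may now assume $\nu=\mu_0$. Then (6.3) and (6.4) give $\|t\|_Z\approx\|t\|_{f_{p,q}(\mu_0)}$ for finite $t$. By Lemma 5,

$$f_{p,q}(\mu_0)=Z_0^{1-\theta}f_{\infty,q_1}(\mu_0)^\theta.$$

We cancel the common factor $Z_0$ by iteration, in the spirit of the uniqueness theorem of Cwikel and Nilsson [CNS].

Let $y\ge0$ be a finite sequence in the unit ball of $f_{\infty,q_1}(\mu_0)$, and restrict all sequences to its support. Start with any strictly positive $x_0$ in the unit ball of $Z_0$. Inductively we obtain positive $x_k,z_k$ in the unit balls of $Z_0,Z_1$ with

$$x_{k-1}^{1-\theta}y^\theta\le Cx_k^{1-\theta}z_k^\theta .$$

Multiplying these inequalities for $k=1,\dots,n$ gives

$$y\le C^{1/\theta}(x_n/x_0)^{(1-\theta)/(n\theta)}(z_1\cdots z_n)^{1/n}.$$

The ratios $x_n/x_0$ are bounded uniformly in $n$, because the support is finite. The last factor lies in the unit ball of $Z_1$ by Hölder's inequality. Letting $n\to\infty$ gives $\|y\|_{f_{\infty,q_1}(\mu_1)}\le C^{1/\theta}$. So condition 5 of Lemma 7 holds, and $\mu_0\sim\mu_1$. ∎

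## 7. Consequences and examples

**The role of $A_\infty^{\rm loc}$.** Let $w\,dx$ be locally doubling and comparable to $dx$. Lemma 7(2), with $\mu_0=w\,dx$ and $\mu_1=dx$, is a Muckenhoupt condition for $w$ on $\mathcal D$. By local doubling it extends to all balls of volume at most $1$.

Consequently, for finite exponents, $w_0=1$ and locally doubling $w_1$, formula (1.1) holds if and only if $w_1\in A_\infty^{\rm loc}$. Rychkov's class is one equivalence class of $\sim$, and the formula holds within every such class.

**Loss of smoothness without comparability.** Let $d=m=1$, $V_i=1$, and let all exponents be finite. Take a positive probability vector $\pi=(\pi_0,\dots,\pi_3)$ with $\pi_0=\pi_3$. Let $\mu^\pi$ be the $1$-periodic measure under which the base-$4$ digits are independent with law $\pi$. Neighbouring $4$-adic intervals have comparable masses, so $\mu^\pi$ is locally doubling.

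For two such vectors $\pi'\ne\pi''$, put

$$\Sigma=\sum_k(\pi'_k)^{1-\eta}(\pi''_k)^\eta<1,\qquad \pi_k=(\pi'_k)^{1-\eta}(\pi''_k)^\eta/\Sigma.$$

Then $\mu^{\pi'}(Q)^{1-\eta}\mu^{\pi''}(Q)^\eta\approx\Sigma^{j_Q/2}\mu^\pi(Q)$. For $b$-spaces a change of measure is a diagonal rescaling. So Lemma 5 and Propositions 3 and 9 give

$$[B^{s_0}_{p_0,q_0}(\mu^{\pi'}),B^{s_1}_{p_1,q_1}(\mu^{\pi''})]_\theta=B^{s-\kappa}_{p,q}(\mu^\pi),\qquad\kappa=\frac1{2p}\log_2\frac1\Sigma>0 .$$

**Non-separable Besov couples.** Without weights, $\omega^0_\alpha/\omega^1_\alpha=2^{j_Q(s_0-s_1)}$. For $q_0=q_1=\infty$ and $p_0\ne p_1$, condition (1.2) says that the $L^p$ mass of generation $j$ concentrates, uniformly in $j$, on coefficients of size $t_\alpha\approx2^{j(s_1-s_0)/\gamma}$.

Weights affect this condition even when $w_0=w_1=w$. Take $w=|x|^\beta$ with $\beta>0$, let $1\le p_0<p_1<\infty$ and $q_0=q_1=\infty$, and let $s_0-s_1=(d+\beta)(1/p_0-1/p_1)$. With $Q_j=[0,2^{-j})^d$, the distribution

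$$\sum_j2^{-js_0}w(Q_j)^{-1/p_0}\psi_{Q_j,1}$$

lies in $A_0\cap A_1$. Each of its generations has quasi-norm $\approx1$ in $B^s_{p,\infty}(w)$, so it is not a limit of test functions. Thus [SSV, Theorem 28], which identifies the interpolation space with the closure of the test functions when $s_0-d/p_0>s_1-d/p_1$, needs an additional hypothesis on $w$.

**Rougher weights on $F_{\infty,q}$.** In [Dr] the weight on $F_{\infty,q}$ need not be locally bounded. When $\mu_0=\mu_1$, parts (a) and (b) allow this too. A space $F_{\infty,q_i}$ may carry a weight of order $q_i$ only, provided that $\mathbf w$ is assumed to have order $p$ when $p<\infty$. When $p=\infty$, the weight $\mathbf w$ has order $q$ by (6.2).

Indeed, for $F_{\infty,q}$, Lemma 8 and Proposition 9 use (W2) only with exponent $q$. Moreover, any two families of reducing matrices for the same pair $(\mu,V)$ are equivalent, whatever their orders, because their sets $G_Q$ intersect. The proof in Section 6 then applies unchanged.
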